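\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gm}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\W}{\left<W_{f,\gamma}\right>}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Gauss's Law and Axial Gauges]{Gauss's Law and the Equivalence of Axial Gauges\\ for Yang-Mills Theory on the Plane}
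\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nguyen's theorem that partial axial-gauge and complete axial-gauge yield the same Wilson loop expectations for Yang-Mills theory on $\R^2$. Each Feynman coefficient is an integral over the positions of finitely many vertical chords, and the integrands for the two gauges turn out to be equal pointwise. The reason is a finite identity among traces, a form of Gauss's law. We also recover the agreement of both series with the exact expectation, and we show that a mass regulator can be removed for every compact gauge group.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A connection on the plane can be gauged to the form $A=A_x\,dx$, after which the Yang-Mills action is quadratic. The resulting Feynman rules have a single ingredient, the two-point function
\begin{equation}\label{eq:twopoint}
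\left<A^a_x(x,y)A^b_x(x',y')\right>=\lambda\,\delta^{ab}\,\delta(x-x')\,K(y,y'),
\end{equation}
where $\lambda$ is the coupling constant and $K$ is a Green's function for $-\partial_y^2$. There are two standard choices:
\begin{equation}\label{eq:kernels}
K_{pax}(y,y')=-\frac{|y-y'|}{2},\qquad
K_{ax}(y,y')=\frac{|y|+|y'|-|y-y'|}{2}.
\end{equation}
The second belongs to \emph{complete axial-gauge}, in which $A_x$ also vanishes on the $x$-axis. It is the covariance of two-sided Brownian motion. Thus it defines a Gaussian measure, and holonomies can be constructed by stochastic differential equations \cite{Dri,GKS}. The first belongs to \emph{partial axial-gauge}. It is translation-invariant but indefinite, so it defines only a Wick expansion.

Nguyen \cite{Ngu} proved that the two choices give the same Wilson loop expectations. Our aim is to give an elementary proof of this fact.

We now state the results; the definitions, which are those of \cite{Ngu}, are recalled in Section \ref{Sec:Setup}. Let $G$ be a compact Lie group, let $f$ be the character of a finite-dimensional unitary representation $V$, and let $\gm$ be a piecewise $C^1$ loop in $\R^2$, with arbitrary self-intersections. The Wilson loop observable is $W_{f,\gm}(A)=f(\mathrm{hol}_\gm(A))$. Expanding the holonomy and applying the Wick rule to (\ref{eq:twopoint}) gives two formal power series in $\lambda$, denoted $\W_{pax}$ and $\W_{ax}$. Stochastic holonomy gives the exact expectation $\W$, a function of $\lambda>0$.

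\begin{Theorem}[Nguyen]\label{Thm:1}
The series $\W_{ax}$ is entire, and its sum is $\W$ for $\lambda>0$.
\end{Theorem}

The main theorem is the following.

\begin{Theorem}[Nguyen]\label{Thm:2}
The series $\W_{pax}$ and $\W_{ax}$ are equal.
\end{Theorem}

Both theorems hold, and will be proved, for products of Wilson loop observables as well.

In \cite{Ngu}, Theorem \ref{Thm:2} is obtained by carrying out the gauge transformation that leads from one gauge to the other. In the absence of a measure, this requires a discretized stochastic calculus for indefinite covariances, remainder estimates on three nested lattices, and a change of variables theorem for formal Gaussian integrals. We know of no other proof in the literature.

We compare the Feynman diagrams directly instead. The $\delta$-function in (\ref{eq:twopoint}) makes each propagator a vertical chord with both ends on $\gm$. Hence either series has the form
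\begin{equation}\label{eq:Z}
Z_K(\gm)=\sum_{n=0}^\infty\frac{\lambda^n}{2^nn!}\int_{\R^n}\Omega_K(x_1,\ldots,x_n)\,dx_1\cdots dx_n,
\end{equation}
where $\Omega_K$ is a finite sum over all ways of placing one chord on each of the lines $x=x_i$. By (\ref{eq:kernels}), $K_{ax}-K_{pax}$ is a sum of two terms, each depending on only one end of a chord. The other end is then summed, with no weight except its orientation sign, over all the points where $\gm$ crosses a vertical line. This sum measures the total charge to the right of the line. It is zero, because the chords are vertical and so none of them crosses the line. Therefore $\Omega_{K_{pax}}=\Omega_{K_{ax}}$. Positivity of $K$ plays no role, and the comparison involves no estimates.\\

\noindent\textbf{Example: } Let $V$ be irreducible, with quadratic Casimir $\sum_ae_ae_a=-c$. Let $\gm$ bound the region $R$ between two graphs $y_-<y_+$. In every diagram the ends of the rightmost chord are adjacent along $\gm$, so the chords can be removed one by one, each leaving a factor $-c$. Summing over the positions of the ends gives
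$$\Omega_K(x_1,\ldots,x_n)=(-c)^n\dim V\prod_{i=1}^n\Big[K(y_+,y_+)-2K(y_+,y_-)+K(y_-,y_-)\Big]_{x=x_i}.$$
Adding $u(y)+u(y')$ to $K$ does not change the bracket, which equals $y_+-y_-$ for both kernels. So (\ref{eq:Z}) sums to the area law $e^{-\lambda c|R|/2}\dim V$ in either gauge.\\

\noindent\textit{Outline of paper and further remarks:}\\

Section \ref{Sec:Setup} contains the definitions. In Section \ref{Sec:Chords} we derive (\ref{eq:Z}) and prove the cancellation; this is all that Theorem \ref{Thm:2} requires. Section \ref{Sec:Proofs} concludes both proofs. As in \cite{Ngu}, general loops are reached by polygonal approximation. The convergence of these approximations is taken for granted there, and we supply a proof as a supplement in Section \ref{Sec:General}.

The ingredients of our argument have a history. The cancellation in the example above appears in the closing remarks of \cite{Ngu}, where the Lie-algebraic factors are identified as the obstacle to extending it to other loops and to removing a mass regulator. In two-dimensional QCD it has long been understood that the infrared ambiguity of the axial propagator drops out of colour singlet amplitudes \cite{tH,CCG,Ein}, and Wilson loops on the plane were computed by physicists in \cite{Bra,KK}. Formula (\ref{eq:Z}) has the shape of the Kontsevich integral \cite{Kon}. The trace identity we use is a version of the generalized four-term relation for Lie algebra weight systems \cite{BN,CDM}, and we include its proof. Our contribution is the observation that this identity applies pointwise to the Feynman integrands and thereby proves Theorem \ref{Thm:2}.

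\section{The Setup}\label{Sec:Setup}

Fix an invariant inner product on the Lie algebra $\g$ of $G$ and an orthonormal basis $e_a$. We use the same symbols for elements of $G$ and $\g$ and for their images in $\End(V)$, so that $f=\tr$. Put $\kappa=\sum_a\|e_a\|^2$, using the operator norm. A \emph{kernel} is a continuous symmetric function $K:\R^2\to\R$.

A \emph{loop} is a closed curve $\gm=(X,Y):[0,1]\to\R^2$ made of finitely many $C^1$ arcs with nonvanishing velocity. The parameter values at the ends of these arcs, including $0$ and $1$, are its \emph{break points}. After a horizontal translation, $\gm$ lies in a strip $0<x<L$.

\begin{Definition}
A loop is \emph{admissible} if it is a finite concatenation of vertical segments and graphs of piecewise $C^1$ functions of $x$. We list the graphs as $\gm_1,\ldots,\gm_m$ in order of traversal. The piece $\gm_\al$ is the graph of a function $y_\al$ on a compact interval $D_\al$, and we set $\s_\al=1$ or $-1$ according as it is traversed to the right or to the left.
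\end{Definition}

We define the three expectations below for admissible loops. For any other loop, each is defined as the limit along inscribed polygons; see Lemma \ref{Lemma:Approx}.

\subsection{The two Wick expansions}

Given a kernel $K$, introduce commuting symbols $M^{\al,a}(I)$ for intervals $I\subset D_\al$. They stand for $\int_IA_x^a(x,y_\al(x))\,dx$. Put $M^\al(I)=\sum_aM^{\al,a}(I)e_a$. The functional $\bE_K$ is defined by
\begin{equation}\label{eq:cov}
\bE_K\big(M^{\al,a}(I)M^{\beta,b}(J)\big)=\lambda\delta^{ab}\int_{I\cap J}K(y_\al(x),y_\beta(x))\,dx
\end{equation}
and the Wick rule. That is, odd monomials have expectation zero, and
\begin{equation}\label{eq:Wick}
\bE_K(\xi_1\cdots\xi_{2n})=\frac1{2^nn!}\sum_\pi\prod_{i=1}^n\bE_K(\xi_{p_i}\xi_{q_i}),
\end{equation}
where $\pi=(p_1,q_1,\ldots,p_n,q_n)$ runs over the orderings of $1,\ldots,2n$.

Parallel transport is trivial along vertical segments. Along $\gm_\al$ it is discretized as\footnote{The orientation sign must be counted once, as dictated by the path-ordered exponential. It is displayed in \cite{Ngu} both in the covariance and in the transport. We keep it in the transport, in agreement with the Feynman integrals and the introductory example of that paper.}
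\begin{equation}\label{eq:P}
P^\al_N=1+\sum_{k\geq1}(-\s_\al)^k\sum_{(B_1,\ldots,B_k)}M^\al(B_k)\cdots M^\al(B_1).
\end{equation}
The inner sum runs over the sequences of intervals $B_p\subset D_\al$ allowed by one of two rules. In both, $\eps=L/N$, and the integers $j_p$ satisfy $\s_\al j_1<\cdots<\s_\al j_k$.
\begin{itemize}
\item \emph{It\^o rule:} $B_p=I_{j_p}$, where $I_j=[j\eps,(j+1)\eps]$.
\item \emph{Stratonovich rule:} $B_p=J_{j_p}$, where $J_j=[j\eps/2,(j+2)\eps/2]$. The $j_p$ alternate in parity, and $j_k$ has the same parity as the index of the last $J_j\subset D_\al$ in the direction of travel.
\end{itemize}

\begin{Definition}
Consider the limit, taken coefficientwise in $\lambda$,
\begin{equation}\label{eq:def}
\lim_{N\to\infty}\bE_K\tr(P^m_N\cdots P^1_N).
\end{equation}
With $K=K_{pax}$ and the It\^o rule it is $\W_{pax}$. With $K=K_{ax}$ and the Stratonovich rule it is $\W_{ax}$.
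\end{Definition}

\subsection{The exact expectation}

If $K$ is positive semidefinite and $\lambda>0$, then (\ref{eq:cov}) is the covariance of a centered Gaussian family. The processes $M^\al_x=M^\al(D_\al\cap[0,x])$ then jointly have independent increments and may be taken to be continuous martingales. Let $U_\al$ be the $G$-valued solution of the Stratonovich equation
$$dU_\al=-\sum_ae_aU_\al\circ dM^{\al,a}_x,\qquad U_\al(0)=1.$$
Stochastic parallel transport along $\gm_\al$ is $U_\al(L)^{\s_\al}$. The exact expectation $\W$ is
\begin{equation}\label{eq:exact}
\bE\tr\big(U_m(L)^{\s_m}\cdots U_1(L)^{\s_1}\big)
\end{equation}
for $K=K_{ax}$. Driver \cite{Dri} identified this with the expectation in the heat-kernel lattice theory. Following \cite{Ngu}, we use (\ref{eq:exact}) as the definition.

For a product of Wilson loop observables, each loop has its own representation. We list the pieces of all the loops together and replace the trace in (\ref{eq:def}) and (\ref{eq:exact}) by a product of traces, one for each loop.

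\section{Vertical Chord Diagrams}\label{Sec:Chords}

Let $\gm$ be any loop. Call $x\in\R$ \emph{regular} if it is not the value of $X$ at a break point or at a zero of $\dot X$. Almost every $x$ is regular, by Sard's theorem. For regular $x$, the set of crossing times
$$S(x)=\{s:X(s)=x\}$$
is finite, and each crossing has a sign $\s(s)=\operatorname{sgn}\dot X(s)$. Call $\bx=(x_1,\ldots,x_n)$ \emph{generic} if its entries are regular and distinct.

\begin{Definition}
A \emph{diagram} over a generic $\bx$ is a pair $(\bs,\bt)$ of $n$-tuples with $s_i,t_i\in S(x_i)$. We call $(s_i,t_i)$ its $i$th \emph{chord}. A chord with $s_i=t_i$ is allowed and is called a \emph{tadpole}.

Place the letter $\s(s_i)e_{a_i}$ at time $s_i$ and the letter $\s(t_i)e_{a_i}$ at time $t_i$. Multiply the $2n$ letters with later times to the left, take the trace, and sum over $a_1,\ldots,a_n$. The result is the \emph{Lie factor} $\Lie(\bs,\bt)$. (The two letters of a tadpole are equal, so their order is immaterial.) Set
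\begin{equation}\label{eq:Omega}
\Omega_K(\bx)=\sum_{(\bs,\bt)}\Lie(\bs,\bt)\prod_{i=1}^nK\big(Y(s_i),Y(t_i)\big),
\end{equation}
and define $Z_K(\gm)$ by (\ref{eq:Z}), the term $n=0$ being $\dim V$.
\end{Definition}

If $\gm$ is admissible, then $\#S(x)\leq m$. So $\Omega_K$ is supported in $[0,L]^n$, and
\begin{equation}\label{eq:bound}
|\Omega_K(\bx)|\leq\big(m^2\kappa\|K\|\big)^n\dim V,
\end{equation}
where $\|K\|=\max_{s,t}|K(Y(s),Y(t))|$. In particular, $Z_K(\gm)$ is entire.

Our first lemma checks that the discretizations (\ref{eq:P}) integrate out the $\delta$-functions in (\ref{eq:twopoint}) in the expected way.

\begin{Lemma}[Feynman rules]\label{Lemma:Feynman}
Let $\gm$ be admissible and let $K$ be any kernel. With the Stratonovich rule, the limit (\ref{eq:def}) exists and equals $Z_K(\gm)$. With the It\^o rule, the same holds once the diagrams containing a tadpole are omitted from (\ref{eq:Omega}).
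\end{Lemma}

\begin{proof}
The coefficient of $\lambda^n$ comes from the terms $M^{\al_{2n}}(B_{2n})\cdots M^{\al_1}(B_1)$ with $\al_1\leq\cdots\leq\al_{2n}$. Fix this sequence $\vec\al$ and an ordering $\pi$ in (\ref{eq:Wick}), and sum over the allowed intervals. By (\ref{eq:cov}), the result is a signed trace independent of $N$, multiplied by
\begin{equation}\label{eq:term}
\frac1{2^nn!}\int\chi_N(\bx)\prod_{i=1}^nK\big(y_{\al_{p_i}}(x_i),y_{\al_{q_i}}(x_i)\big)\,d\bx .
\end{equation}
Here $\chi_N(\bx)$ counts the allowed choices of intervals with $x_i\in B_{p_i}\cap B_{q_i}$ for all $i$. Each $B_p$ is drawn from a single tiling of the line, since under the Stratonovich rule $\vec\al$ and $N$ fix the parity of its index. Thus for almost every $\bx$ there is only one candidate for each $B_p$, and $\chi_N(\bx)\in\{0,1\}$.

For $p\in\{p_i,q_i\}$, let $\tau_p$ be the time at which $\gm_{\al_p}$ passes over $x_i$. Let $E$ be the set of generic $\bx$ for which all these times exist and $\tau_1\leq\cdots\leq\tau_{2n}$. On $E$, the only ties are $\tau_{p_i}=\tau_{q_i}$ for $i$ in the set $\mathcal T=\{i:\al_{p_i}=\al_{q_i}\}$.

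For almost every fixed $\bx$, the following holds once $N$ is large. If $\bx\notin E$, the candidate intervals are not allowed. If $\bx\in E$, they lie in the required $D_\al$ and are correctly ordered, except possibly at ties. The It\^o rule forbids a tie. Under the Stratonovich rule, the two candidates at a tie are the intervals $J_j$ and $J_{j+1}$ containing $x_i$, and they come in the correct order precisely when $\lfloor2x_i/\eps\rfloor$ has a prescribed parity. Hence
$$\chi_N(\bx)-\mathbf 1_E(\bx)\prod_{i\in\mathcal T}\theta_{N,i}(x_i)\longrightarrow0$$
boundedly and almost everywhere. Here $\theta_{N,i}=0$ for the It\^o rule, while for the Stratonovich rule $\theta_{N,i}$ is alternately $0$ and $1$ on intervals of length $\eps/2$. These square waves tend weakly to $\frac12$, and they depend on distinct variables. So the limit of (\ref{eq:term}) is obtained by replacing $\chi_N$ with $2^{-|\mathcal T|}\mathbf 1_E$, except that it is zero for the It\^o rule when $\mathcal T\neq\emptyset$.

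Finally, fix a generic $\bx$. Each $(\vec\al,\pi)$ with $\bx\in E$ gives a diagram $(s_i,t_i)=(\tau_{p_i},\tau_{q_i})$ with tadpole set $\mathcal T$, and the signed trace above is its Lie factor. Conversely, sorting the times of a diagram determines $\vec\al$, and determines $\pi$ up to exchanging the ends of each tadpole. Each diagram therefore arises $2^{|\mathcal T|}$ times, which cancels the factor $2^{-|\mathcal T|}$.
\end{proof}

The rest of this section is linear algebra.

\begin{Lemma}[Gauss's law]\label{Lemma:Gauss}
Fix a generic $\bx$, an index $i$, and all the chord ends other than $s_i$. Then
$$\sum_{s_i\in S(x_i)}\Lie(\bs,\bt)=0.$$
The same holds with $t_i$ in place of $s_i$.
\end{Lemma}

\begin{proof}
Fix $a_i=a$ and put $g=\exp(re_a)$ for $r\in\R$. In the product of letters, omit the letter belonging to $s_i$, and insert $g^{\s(s)}$ at every time $s\in S(x_i)$. Since $g$ commutes with the letter at $t_i$, we may regard that letter as lying just to the left of the line $x=x_i$. Take the trace, sum over the $a_j$ with $j\neq i$, and call the result $F_a(r)$. By the product rule, the sum in the lemma is $\sum_aF_a'(0)$.

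Each excursion of $\gm$ into the half-plane $x>x_i$ begins with a positive crossing and ends with a negative one. (By cyclicity of the trace, an excursion through the base point is no exception.) So the insertions replace the product $w$ of the letters on an excursion by $g^{-1}wg$. In other words, they conjugate every letter in the half-plane. These letters come in pairs, namely the two ends of each chord with $x_j>x_i$. Since the $g^{-1}e_bg$ form an orthonormal basis of $\g$,
$$\sum_bg^{-1}e_bg\otimes g^{-1}e_bg=\sum_be_b\otimes e_b .$$
Hence $F_a$ is constant. The last assertion follows because $\Lie(\bs,\bt)$ is symmetric in $s_i$ and $t_i$.
\end{proof}

\begin{Lemma}[Change of kernel]\label{Lemma:Kernel}
If $K'(y,y')=K(y,y')+u(y)+u(y')$ for some function $u$, then $\Omega_{K'}(\bx)=\Omega_K(\bx)$ for every generic $\bx$.
\end{Lemma}

\begin{proof}
Expand the product in (\ref{eq:Omega}) for $K'$. The term containing no $u$ gives $\Omega_K$. Any other term contains $u(Y(t_i))$ or $u(Y(s_i))$ for some $i$, and is then independent of the other end of that chord. Summing it against $\Lie(\bs,\bt)$ over that end gives zero by Lemma \ref{Lemma:Gauss}.
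\end{proof}

\begin{Remark}\label{Rem:Products}
For several loops, let $S(x)$ be the disjoint union of their sets of crossing times, and take one trace per loop in the Lie factor. All our proofs apply, with $\dim V$ replaced by the product of the dimensions and $\|e_a\|$ by its maximum over the representations. The only new case occurs in Lemma \ref{Lemma:Gauss}, where a loop may lie entirely in the half-plane $x>x_i$. Such a loop receives no insertions, but conjugating all of its letters leaves its trace unchanged, so the conclusion is the same. The loops may coincide, so polynomials in characters are covered too.
\end{Remark}

\section{Proofs of Main Theorems}\label{Sec:Proofs}

\subsection{Admissible loops}

\begin{proof}[Proof of Theorem \ref{Thm:1}]
By Lemma \ref{Lemma:Feynman} we have $\W_{ax}=Z_{K_{ax}}(\gm)$, which is entire by (\ref{eq:bound}). We show that (\ref{eq:exact}) equals $Z_K(\gm)$ for every positive semidefinite kernel $K$.

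Put $\Psi(x)=U_1(x)^{\s_1}\otimes\cdots\otimes U_m(x)^{\s_m}\in\End(V)^{\otimes m}$. Let $T^a_\al$ multiply the $\al$th tensor factor by $\s_\al e_a$, on the left if $\s_\al=1$ and on the right if $\s_\al=-1$. Then $d\Psi=-\sum_{\al,a}T^a_\al\Psi\circ dM^{\al,a}_x$. By (\ref{eq:cov}), the It\^o form of this equation has drift $\frac\lambda2H(x)\Psi\,dx$, where
$$H(x)=\sum_{\al,\beta\,:\,x\in D_\al\cap D_\beta}K(y_\al(x),y_\beta(x))\sum_aT^a_\al T^a_\beta .$$
Since $\Psi$ is bounded, the martingale part has mean zero. So $\bE\Psi$ solves the linear equation $\psi'=\frac\lambda2H\psi$, whose coefficients are bounded, and
$$\bE\Psi(L)=\sum_{n\geq0}\frac{\lambda^n}{2^n}\int_{0<x_1<\cdots<x_n<L}H(x_n)\cdots H(x_1)\,1^{\otimes m}\,d\bx .$$
Apply the linear map $g_1\otimes\cdots\otimes g_m\mapsto\tr(g_m\cdots g_1)$. The left side becomes (\ref{eq:exact}). On the right, $H(x_i)$ inserts a chord over $x_i$ in all possible ways, and the definition of $T^a_\al$ puts the letters on each piece in time order. The integrand thus becomes $\Omega_K(\bx)$. As $\Omega_K$ is symmetric in the $x_i$, the series is $Z_K(\gm)$.
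\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:2}]
Since $K_{pax}(y,y)=0$, diagrams containing a tadpole contribute nothing to $\Omega_{K_{pax}}$. So Lemma \ref{Lemma:Feynman} gives the outer equalities in
$$\W_{pax}=Z_{K_{pax}}(\gm)=Z_{K_{ax}}(\gm)=\W_{ax}.$$
The middle one is Lemma \ref{Lemma:Kernel} with $u(y)=|y|/2$.
\end{proof}

\subsection{General loops}\label{Sec:General}

The three expectations agree on every admissible approximation of a loop, and so they agree in any limit of such approximations. This is the reduction made in \cite[Section 2]{Ngu}. For completeness, we prove that the limit along inscribed polygons exists and is still given by (\ref{eq:Z}). The issue is that $\#S(x)$ may now be unbounded.

\begin{Lemma}\label{Lemma:Approx}
Let $\gm$ be a loop, and let $\gm^k$ be its piecewise linear interpolations along partitions of $[0,1]$ that contain the break points and have mesh tending to zero. Let $K$ be $K_{ax}$ or $K_{pax}$. Then the integrals defining $Z_K(\gm)$ converge absolutely, $Z_K(\gm)$ is entire, and $Z_K(\gm^k)\to Z_K(\gm)$ both coefficientwise and locally uniformly in $\lambda$.
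\end{Lemma}

\begin{proof}
By Lemma \ref{Lemma:Kernel} we may take $K=K_{ax}$. We have $\gm^k\to\gm$ and $\dot\gm^k\to\dot\gm$ uniformly. So for regular $x$ and large $k$, the crossings of $\gm^k$ over $x$ correspond bijectively to those of $\gm$, with the same order and signs and with converging heights. The integrands therefore converge almost everywhere, and it remains to dominate them.

Cut $[0,1]$ into $m$ intervals on each of which $\dot X$ or $\dot Y$ has constant sign and is bounded away from zero. For large $k$, the same intervals work for $\gm^k$. Put
$$b=\max|Y|,\qquad\nu(x)=\#S(x),\qquad\nu_n=\min\big(\nu,m(n+1)\big).$$
We claim that, for $\gm$ and for all these $\gm^k$, almost everywhere
\begin{equation}\label{eq:dom}
|\Omega_K(\bx)|\leq(2b\kappa)^n\dim V\prod_{i=1}^n\nu_n(x_i)^2 .
\end{equation}
This suffices. Indeed, $\int\nu=\int|\dot X|<\infty$ and $\nu_n^2/(n+1)\leq m\nu$, so $\int\nu_n^2=o(n)$ by dominated convergence. Hence $\sum_n\big(|\lambda|b\kappa\int\nu_n^2\big)^n/n!$ is finite for every $\lambda$, and dominated convergence applies to (\ref{eq:Z}).

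An inscribed polygon crosses almost every vertical line no more often than $\gm$ does, so it is enough to give the argument for $\gm$. For $h\neq0$, let $R_h$ be the open half-line that starts at $h$ and points away from $0$. Then
$$K_{ax}(y,y')=\int_{-b}^b\mathbf 1_{R_h}(y)\mathbf 1_{R_h}(y')\,dh,\qquad|y|,|y'|\leq b.$$
Given $\bh=(h_1,\ldots,h_n)$, form a word $w_{\bh}(g_1,\ldots,g_n)$ by writing $g_i^{\s(s)}$, from right to left, at each time $s$ when $\gm$ crosses the ray $\{x_i\}\times R_{h_i}$.\footnote{Compare the description of Wilson loops by words in lassos, as in \cite{PPSY}.} The product rule gives
\begin{equation}\label{eq:word}
\Omega_K(\bx)=\int_{[-b,b]^n}\sum_{a_1,\ldots,a_n}\partial_{r_1}^2\cdots\partial_{r_n}^2\Big|_{r=0}\tr w_{\bh}\big(e^{r_1e_{a_1}},\ldots,e^{r_ne_{a_n}}\big)\,d\bh .
\end{equation}
We may cancel adjacent inverse letters in $w_{\bh}$. If $g_i^{\pm1}$ then occurs $\ell_i$ times, the integrand is at most $\kappa^n\dim V\prod_i\ell_i^2$ in absolute value. Clearly $\ell_i\leq\nu(x_i)$.

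Now consider one of the $m$ intervals. If $X$ is strictly monotone on it, each ray is crossed at most once. Otherwise $Y$ is strictly monotone, and the heights $h_1,\ldots,h_n$ cut it into at most $n+1$ arcs. For almost every $\bh$, no letter occurs at a cut. Along one such arc, the word records all crossings of a fixed set of vertical lines. Two consecutive crossings in opposite directions lie on the same line and cancel. After all such cancellations the remaining crossings have a common direction, so each line is crossed at most once. Thus $\ell_i\leq m(n+1)$, which proves (\ref{eq:dom}).
\end{proof}

Applying the admissible case to $\gm^k$ and letting $k\to\infty$, we find that all three expectations of $\gm$ exist and are given by the entire series $Z_{K_{pax}}(\gm)=Z_{K_{ax}}(\gm)$. Together with Remark \ref{Rem:Products}, this proves Theorems \ref{Thm:1} and \ref{Thm:2} for all loops and for products.

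\begin{Remark}
For admissible loops, $\W_{ax}$ is also described in \cite{Ngu} as the termwise expectation of iterated Stratonovich integrals, without discretization. This gives the same series. Indeed, let $\Psi_k$ be the part of degree $k$ in the expansion of $\Psi$ in iterated integrals, with $\Psi_{-1}=0$. It has finite moments, and the calculation in the proof of Theorem \ref{Thm:1} gives $(\bE\Psi_k)'=\frac\lambda2H\,\bE\Psi_{k-2}$ for $k\geq1$. Iterating yields the terms of $Z_K(\gm)$.
\end{Remark}

\begin{Remark}
Adding a mass $\mu>0$ to the action in partial axial-gauge produces the positive definite kernel $K_\mu(y,y')=e^{-\mu|y-y'|}/(2\mu)$. Whether the expectation (\ref{eq:exact}) for $K_\mu$ converges as $\mu\to0$ is left open in \cite{Ngu} for nonabelian $G$. It does converge, for every admissible loop. By the proof of Theorem \ref{Thm:1}, and by Lemma \ref{Lemma:Kernel} with $u=-1/(4\mu)$, it equals
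$$Z_{K_\mu}(\gm)=Z_{K_\mu-1/(2\mu)}(\gm).$$
Since $K_\mu-1/(2\mu)\to K_{pax}$ locally uniformly, the bound (\ref{eq:bound}) shows that this tends to $Z_{K_{pax}}(\gm)=\W$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{BN} D. Bar-Natan, \emph{On the Vassiliev knot invariants}, Topology \textbf{34} (1995), 423--472.

\bibitem{Bra} N. Brali\'c, \emph{Exact computation of loop averages in two-dimensional Yang-Mills theory}, Phys. Rev. D \textbf{22} (1980), 3090.

\bibitem{CCG} C. G. Callan, N. Coote and D. J. Gross, \emph{Two-dimensional Yang-Mills theory: a model of quark confinement}, Phys. Rev. D \textbf{13} (1976), 1649.

\bibitem{CDM} S. Chmutov, S. Duzhin and J. Mostovoy, \emph{Introduction to Vassiliev Knot Invariants}, Cambridge University Press, 2012; arXiv:1103.5628.

\bibitem{Dri} B. K. Driver, \emph{YM$_2$: continuum expectations, lattice convergence, and lassos}, Comm. Math. Phys. \textbf{123} (1989), 575--616.

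\bibitem{Ein} M. B. Einhorn, \emph{Confinement, form factors, and deep-inelastic scattering in two-dimensional quantum chromodynamics}, Phys. Rev. D \textbf{14} (1976), 3451.

\bibitem{GKS} L. Gross, C. King and A. Sengupta, \emph{Two dimensional Yang-Mills theory via stochastic differential equations}, Ann. Physics \textbf{194} (1989), 65--112.

\bibitem{tH} G. 't Hooft, \emph{A two-dimensional model for mesons}, Nucl. Phys. B \textbf{75} (1974), 461--470.

\bibitem{KK} V. A. Kazakov and I. K. Kostov, \emph{Non-linear strings in two-dimensional $U(\infty)$ gauge theory}, Nucl. Phys. B \textbf{176} (1980), 199--215.

\bibitem{Kon} M. Kontsevich, \emph{Vassiliev's knot invariants}, Adv. Soviet Math. \textbf{16}, Part 2 (1993), 137--150.

\bibitem{Ngu} T. Nguyen, \emph{Stochastic Feynman rules for Yang-Mills theory on the plane}, arXiv:1607.07463.

\bibitem{PPSY} M. Park, J. Pfeffer, S. Sheffield and P. Yu, \emph{Wilson loop expectations as sums over surfaces on the plane}, arXiv:2305.02306.

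\end{thebibliography}

\end{document}
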